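\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}

\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\E{\mathbb E}
\newcommand\Prob{\mathbb P}
\newcommand\Hs{\mathcal H}
\newcommand\St{\mathcal S}
\newcommand\K{\mathcal K}
\newcommand\V{\mathcal V}
\newcommand\ket[1]{|#1\rangle}
\newcommand\bra[1]{\langle #1|}
\newcommand\sh{\mathrm{sh}}

\title{Characterisation of limit states\\ of quenched quantum spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an infinite quantum spin chain that starts in a translation-invariant product state and evolves under a translation-invariant nearest-neighbour Hamiltonian. Such a system is commonly expected to reach a steady state, at least on time average. We prove that it need not, and that the long-time behaviour of a subsystem is restricted by topology alone. We construct one Hamiltonian, on a chain with a distinguished qubit at each site, and one curve of product states. Every non-empty compact connected set of translation-invariant states of these qubits is the set of limit points of the evolution, with or without time averaging, for some point of the curve. For almost every point, the time averages accumulate on all translation-invariant states. The proof combines a free-fermion clock with a reversible automaton in which a hierarchy of machines organises itself from random data without erasing anything.
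\end{abstract}

\bigskip

The question of how an isolated quantum system comes to rest goes back to von Neumann \cite{vN}. Its modern form is the \emph{quench}. A lattice system is prepared in a simple homogeneous state, typically a product state, and is left to evolve under a local Hamiltonian. One then asks which ensemble describes local observables at late times.

This presupposes that there is a steady state to describe. In a finite system, expectation values are quasi-periodic. Their time averages therefore exist, and under mild conditions they stay near these averages most of the time \cite{LPSW}. However, the known general bounds on the waiting time grow with the size of the system; see \cite{WGKE} for a discussion in the translation-invariant case. For infinite systems, convergence has been proved in special models, for instance in \cite{Radin,LanfordRobinson}. It can fail because of persistent oscillations \cite{RVS}, but these disappear on time average.

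To our knowledge, it has remained open whether the time averages always converge, and general theories work around the question. Reimann and Kastner \cite[Section 4.3]{RK} find it plausible that reasonable infinite-dimensional models have well-defined time averages. Doyon's theorem on generalised thermalisation \cite{Doyon} assumes the existence of long-time limits. Jak\v si\'c, Pillet and Tauber \cite{JPT} define the steady states as the limit points of the time averages. Jak\v si\'c, Pillet and Szczepanek \cite{JPS} expect a single limit point in physically relevant models. They prove this for quenches between finite-range interactions in dimension one, provided that every limit point is an equilibrium state of some finite-range interaction.
\bigskip

Negative results are known for two neighbouring problems. Shiraishi and Matsumoto \cite{SM} showed that the value to which an observable relaxes is undecidable. They send time to infinity before the volume, so that time averages exist automatically, and one site of their initial state differs from the others. For translation-invariant product states, Matsumoto \cite{Matsumoto} obtains EXPSPACE-hardness. For classical cellular automata started from random configurations, the connected sets of limit measures were characterised by Hellouin de Menibus and Sablik \cite{HS}, and in higher dimension by Delacourt and Hellouin de Menibus \cite{DH}. Their automata erase almost all of their input, which a unitary evolution cannot do.
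\bigskip

In this article we show that steady states need not exist, and we determine everything that can happen to a subsystem. Section~\ref{sec:def} fixes the notation. Section~\ref{sec:approx} gives the necessary conditions on limit states and a way to approximate states by circuits. Section~\ref{sec:constr} contains the construction. Its consequences are drawn in Section~\ref{sec:results}, the principal one being the following.

\begin{theorem}[Main result]\label{thm:main}
There exist a finite-dimensional Hilbert space $\Hs=\C^2\otimes\Hs'$, a translation-invariant nearest-neighbour Hamiltonian on the chain with site space $\Hs$, and an analytic family of unit vectors $\varphi_\theta\in\Hs$, $0<\theta<1$, with the following properties. Let $\rho_t$ be the state of the factors $\C^2$ at time $t$, when the chain starts from $\varphi_\theta^{\otimes\Z}$.
\begin{itemize}
\item As $\theta$ varies, the sets of limit points of $\rho_t$ are exactly the non-empty compact connected sets of translation-invariant states of a qubit chain. The same holds for the averages $\frac1T\int_0^T\rho_t\,dt$.
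\item For Lebesgue-almost every $\theta$, every translation-invariant state of a qubit chain is a limit point of these averages.
\end{itemize}
\end{theorem}

In particular, the state of the whole chain has no limit on time average for almost every $\theta$. The Hamiltonian is engineered and $\Hs$ is large. The theorem thus says nothing against the expectation for natural models, but it shows that this expectation does not follow from locality, translation invariance and the absence of initial correlations. We also give a counterexample whose initial state has positive temperature. There the interaction decays arbitrarily fast but does not have finite range.

\section{Definitions}\label{sec:def}

\subsection{Spin chains and states}

A \emph{spin chain} has a copy of a finite-dimensional Hilbert space $\Hs$ at each site of $\Z$. A \emph{local observable} is an operator on finitely many sites. A \emph{state} is a consistent family of density matrices on the finite intervals, and $\omega(O)$ denotes the expectation of $O$ in the state $\omega$.

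Let $\St$ be the set of translation-invariant states of the chain with site space $\C^2$. It is convex, and compact for the weak$^*$ topology, which is given by the metric
\[d(\omega,\omega')=\sum_{\ell\geq1}2^{-\ell}\,\big\|\omega_{[1,\ell]}-\omega'_{[1,\ell]}\big\|_1 .\]
We write $[\omega,\omega']$ for the segment between two states.

\subsection{Quenches and limit states}

A translation-invariant nearest-neighbour Hamiltonian is given by a self-adjoint operator $h$ on $\Hs\otimes\Hs$. With $H_L=\sum_{-L\leq j<L}h_{j,j+1}$, the norm limit
\[\alpha^t(O)=\lim_{L\to\infty}e^{itH_L}Oe^{-itH_L}\]
exists for every local $O$, locally uniformly in $t$ and with explicit error bounds. Periodic boundary conditions give the same limit \cite{LiebRobinson,BR}.

A \emph{quench} is a pair $(h,\varphi)$, where $\varphi\in\Hs$ is a unit vector. Its state at time $t$ is $\varphi^{\otimes\Z}\circ\alpha^t$. When $\Hs=\C^2\otimes\Hs'$, we call the first factor the \emph{visible qubit}, and we let $\rho_t\in\St$ be the restriction of this state to the visible qubits. Put $\bar\rho_T=\frac1T\int_0^T\rho_t\,dt$. The sets of limit points at infinity of $\rho_t$ and $\bar\rho_T$ are denoted by $\V(h,\varphi)$ and $\bar\V(h,\varphi)$.

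\section{Obstructions and approximation}\label{sec:approx}

\subsection{Necessary conditions}

A state is \emph{limit-computable} if some algorithm, on input $(\ell,i)$, outputs a matrix that converges to its marginal on $[1,\ell]$ as $i\to\infty$.

\begin{proposition}[Obstructions]\label{prop:obstruction}
The sets $\V(h,\varphi)$ and $\bar\V(h,\varphi)$ are non-empty, compact and connected. If $h$ and $\varphi$ have computable entries and $\rho_t$ converges, its limit is limit-computable.
\end{proposition}

\begin{proof}
Both $\rho_t$ and $\bar\rho_T$ are continuous curves in a compact metric space. Their limit sets are therefore decreasing intersections of non-empty compact connected sets. In the computable case, the error bounds mentioned above allow one to compute the marginals of $\rho_i$ from the integer $i$, to any precision.
\end{proof}

\subsection{Periodic states prepared by circuits}

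A \emph{gate} is a Hadamard gate, a phase gate $\mathrm{diag}(1,e^{\pm i\pi/4})$, or a controlled-not between adjacent qubits. This set is closed under inversion and universal \cite{Boykin}. A \emph{circuit} $C$ is a finite list of gates on a row of $m$ qubits. Let $\widehat C\in\St$ be the average of the $m$ translates of $(C\ket{0^m})^{\otimes\Z}$.

In our construction, only one qubit out of $B$ will be visible, where $B$ is a constant fixed in Section~\ref{sec:clock}. We therefore let $\omega_C\in\St$ be the restriction of $\widehat C$ to the qubits in $B\Z$. The next lemma holds for every value of $B$.

\begin{lemma}\label{lem:dense}
The states $\omega_C$ are dense in $\St$. Every non-empty compact connected set $\K\subset\St$ is the set of limit points of a sequence $(\omega_{C_i})$ such that $d(\omega_{C_i},\omega_{C_{i+1}})\to0$.
\end{lemma}

\begin{proof}
Let $\omega\in\St$ and let $k$ be large. By universality, $\omega_{[1,k]}$ is arbitrarily close to a uniform mixture of finitely many pure states prepared by circuits. Put these circuits side by side to form a circuit $C$ on $m$ qubits. A window of length $\ell$ straddles two of them for a fraction at most $\ell/k$ of the translates, so $\widehat C$ is as close to $\omega$ as we wish. Let $C'$ be a circuit on $Bm$ qubits that applies $C$ to each residue class modulo $B$; it exists because a swap is a product of controlled-nots. Then $\omega_{C'}=\widehat C$, which proves density.

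Since $\K$ is compact and connected, for each $j$ it contains a finite $1/j$-dense sequence with steps at most $1/j$, which starts and ends at a given point of $\K$. Replace each term by some $\omega_C$ at distance at most $1/j$, and concatenate these sequences.
\end{proof}

\subsection{Sequences of circuits as real numbers}

Fix an effective coding, by non-empty words over $\{1,2\}$, of all circuits and of all Turing machines that print a list of circuit codes, at most one symbol per step. We require the length of the code of a circuit to be at least its number of qubits and at least its number of gates.

For $\theta\in[0,1]$ and $n\geq1$, look for the last code that occurs between two zeros among the first $n$ digits of $\theta$ in base $4$. If it codes a circuit, let $C_n(\theta)$ be this circuit. If it codes a machine, let $C_n(\theta)$ be the last circuit that the machine prints in full within $n$ steps. If this yields nothing, let $C_n(\theta)$ be the empty circuit on one qubit. In all cases $C_n(\theta)$ has at most $n$ qubits and at most $n$ gates.

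Call $\theta$ \emph{regular} if the distance from $4^n\theta$ to $\Z$ is at least $2^{-n}$ for all large $n$. For such $n$,
\begin{equation}\label{eq:robust}
|\theta'-\theta|<8^{-n}\quad\Longrightarrow\quad C_n(\theta')=C_n(\theta).
\end{equation}

\begin{lemma}\label{lem:code}
\begin{itemize}
\item[(i)] Almost every $\theta$ is regular, and such that every circuit occurs infinitely often in $(C_n(\theta))_n$.
\item[(ii)] For every sequence of circuits there is a regular $\theta$ such that $(C_n(\theta))_n$, after finitely many terms, runs through this sequence in order, with finitely many repetitions of each term. If the sequence is computable, $\theta$ can be chosen rational, and can be computed from a program for the sequence.
\end{itemize}
\end{lemma}

\begin{proof}
Both claims in (i) follow from the Borel--Cantelli lemmas. For (ii), let the digits of $\theta$ be $0w_10w_20\dots$, where $w_i$ codes the $i$-th circuit. In the computable case, let every $w_i$ code one machine that prints the sequence. The fractional part of $4^n\theta$ always lies in $[1/16,2/3]$, so $\theta$ is regular.
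\end{proof}

\section{Construction}\label{sec:constr}

All our results on nearest-neighbour Hamiltonians come from the following statement.

\begin{theorem}\label{thm:path}
There exist an integer $B$, a space $\Hs=\C^2\otimes\Hs'$, an interaction $h$ with algebraic entries, and unit vectors $\varphi_\theta$ whose entries are polynomials in $\sqrt{\theta}$ and $\sqrt{1-\theta}$ with algebraic coefficients, as well as times $T_n<T_n'<T_{n+1}$ with $T'_n/T_n\to\infty$, such that the following holds. If $\theta$ is regular and $\omega_n=\omega_{C_n(\theta)}$, the quench $(h,\varphi_\theta)$ satisfies
\[\sup_{T_n\leq t\leq T_{n+1}}d\big(\rho_t,[\omega_n,\omega_{n+1}]\big)\xrightarrow[n\to\infty]{}0
\qquad\text{and}\qquad
\sup_{T_n\leq t\leq T'_n}d(\rho_t,\omega_n)\xrightarrow[n\to\infty]{}0.\]
\end{theorem}

\subsection{Sketch of the construction}

We first build a reversible dynamics $F$ in discrete time, on a line of \emph{cells} that each hold a qubit and some classical registers. We then replace it by a Hamiltonian.

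\begin{itemize}
\item Random marks cut the line into \emph{homes}, each of which hosts a Turing machine. A very sparse sequence of home sizes defines \emph{levels}. A machine of level $n$ builds a \emph{road} up to the next machine of that level and prepares copies of $C_n(\theta)\ket{0\dots0}$ along it. It then rests for a long time, undoes its work, and starts again.
\item A reversible machine with finite memory cannot halt, so a road has to cross smaller machines that are still running. We deal with them by timing. A road is extended only at instants when all machines of lower level are back in their initial state. They are then shut in their homes, and no information has to be stored or erased.
\item The Hamiltonian applies the steps of $F$ under the control of a quantum clock. At time $t$, the number of steps applied is spread over a range of order $\sqrt t$. This hides the short periods during which the relevant machines are not resting.
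\end{itemize}

Several ingredients come from earlier work. Following a polygonal path of periodic patterns, written on larger and larger random zones, is a technique of \cite{HS,DH}. A program is stored in the frequency of a symbol in \cite{HS,SM}. The use of a superposition as a random environment is from \cite{PVC}. The clock is that of Margolus \cite{Margolus}; see also \cite{JW,NW,BT}.

\subsection{Settling the line: doors, homes and roads}

\paragraph{The machine.} The rule depends on a finite set of states $Q$, an alphabet $\Gamma\supset\{0,1,\triangleright\}$, permutations $\delta_e$ of $Q\times\Gamma$ indexed by $e\in\{0,1\}^3$, and a function $\sh:Q\to\{-1,0,1\}$. Some states are labelled by a gate. Some others are \emph{move states}; these come in pairs $q^\to,q^\leftarrow$ and have $\sh=0$. All these data are chosen in Section~\ref{sec:life}.

\paragraph{Registers.} Besides its qubit, a cell has a constant bit that says whether it is a \emph{door}, a \emph{tape symbol} in $\Gamma$, a \emph{counter bit}, and a bit that says whether it is \emph{painted}. It also has a \emph{home node} and a \emph{road node}. Each node has a left and a right \emph{port}. A port is either empty or holds a \emph{head} $(q,\gamma,\kappa,f)\in Q\times\Gamma\times\{0,1\}^2$. A head is \emph{flagged} if $f=1$.

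A right port of cell $z$ is \emph{linked} to a left port of cell $z+1$ in three cases:
\begin{itemize}
\item home node to home node, if $z$ is not a door;
\item road node to road node, if $z$ and $z+1$ are painted;
\item home node to road node, if $z$ is an unpainted door and $z+1$ is painted.
\end{itemize}
Each port belongs to at most one link. A right port that belongs to none is \emph{terminal}. The \emph{exit} of a painted cell is its right road port, and the exit of an unpainted door is its right home port. Other cells have no exit.

\paragraph{One step.} The step $F$ consists of five operations, performed in this order.
\begin{enumerate}
\item A head in a terminal port of a cell $z$ exchanges $\kappa$ and $f$. If it is then flagged, $(q,\gamma)$ is replaced by $\delta_e(q,\gamma)$, where $e$ lists the door bits of $z-1$, $z$ and $z+1$.
\item If the right road port of $z$ is terminal and holds a flagged head whose state is labelled by a gate, this gate is applied to the qubit $z$, or to the qubits $z-1,z$.
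\item If $z$ has an exit and $z+2$ is unpainted, the following two situations are exchanged.
\begin{itemize}
\item The cell $z+1$ is unpainted, its right road port is empty, and the exit of $z$ holds a head $(q^\to,\gamma,\kappa,1)$.
\item The cell $z+1$ is painted, its right road port holds the head $(q^\leftarrow,\gamma,\kappa,1)$, and the exit of $z$ is empty.
\end{itemize}
\item The contents of linked ports are exchanged. Then the contents of the two ports of each node are exchanged.
\item In the home node of a cell that is not a door, a head in the left port exchanges $\kappa$ with the counter bit. If it is flagged and $\sh(q)=1$, it also exchanges $\gamma$ with the tape symbol. Then a flagged head in the right port exchanges $\gamma$ with the tape symbol if $\sh(q)=-1$.
\end{enumerate}
Each operation is a family of unitaries indexed by $z$ (two families for the fourth), each acting on at most four consecutive cells. We apply a family in four batches, according to $z$ modulo $4$. Thus $F$ is a finite-depth product of local unitaries, and it commutes with translation by $4$. We call \emph{step $s$} the application of $F$ between the discrete times $s$ and $s+1$.

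\paragraph{Initial state.} Initially, each cell has its qubit in the state $\ket0$ and its registers in the state
\[\tfrac1{\sqrt2}\Big(\ket{\mathsf{door}}+\sqrt{1-\theta}\,\ket{\mathsf 0}+\sqrt\theta\,\ket{\mathsf 1}\Big).\]
Here $\mathsf{door}$ is a door with the head $(q_0,\triangleright,1,0)$ in its right home port, where $q_0$ is the initial state of the machine. The symbols $\mathsf 0$ and $\mathsf 1$ denote non-doors with tape symbols $0$ and $1$. All other registers are empty or zero.

Every unitary above has the form $\sum_\eta\ket{\pi(\eta)}\bra\eta\otimes v_\eta$, where $\pi$ permutes the contents $\eta$ of the registers and $v_\eta$ acts on the qubits. If $W$ is a product of such unitaries and their inverses, and $O$ acts on the qubits, then $W^*OW$ is diagonal in $\eta$. We may therefore treat the initial registers as classical i.i.d.\ random variables.

Almost surely there are infinitely many doors in both directions. The \emph{home} of a door $y$ is the interval $(y-N,y]$, where $y-N$ is the previous door, and $N$ is the \emph{size} of $y$. A given cell is a door of size $N$ with probability $2^{-N-1}$.

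\paragraph{A machine on its own.} Consider a single door $y$ of size $N$, and disregard the heads of the other doors. Suppose that the painted cells form an interval $(y,y+x]$, possibly empty. We call it the \emph{road} of $y$, and we call $y+x$ the \emph{frontier}.

\begin{lemma}\label{lem:turns}
The head of $y$ becomes flagged at step $0$, and then at intervals of $2(N+1)(N+x)$ steps, where $x$ is the current length of the road. At each of these \emph{turns} it executes one instruction of a Turing machine with a circular tape of $N$ cells: it applies $\delta_e$, with $e$ read at the frontier, performs the gate or move prescribed by the new state $q$, and rotates the tape by $\sh(q)$. A move either lengthens the road by one and changes $q^\to$ into $q^\leftarrow$, or does the opposite.

In particular, all turns occur at multiples of $N+1$.
\end{lemma}

\begin{proof}
The links join the $N$ home nodes and the $x$ road nodes into a path. Operation~4 takes the head from the terminal port through all left ports, from right to left, and then through all right ports, from left to right. Such a \emph{lap} takes $2(N+x)$ steps. Operations~1 to~3 affect the head only between laps. A move puts the head in the new terminal port before the next lap begins, and the change of state prevents a second move in the same step.

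Exactly one bit equals $1$ among $f$, $\kappa$ and the $N-1$ counter bits. After a flagged lap it passes from $f$ to $\kappa$. The next $N-1$ laps put it in the non-door cells one after the other, from right to left. One more lap returns it to $\kappa$, and it then passes to $f$. So one lap out of $N+1$ is flagged.

The circular tape consists of $\gamma$ and the $N-1$ tape symbols. Exchanging $\gamma$ with these symbols from right to left rotates the tape by one cell, and doing so from left to right gives the inverse rotation.
\end{proof}

\subsection{Life of a machine}\label{sec:life}

\paragraph{Levels and territories.} Define
\[M_0=2,\qquad M_{n+1}=\big(2^{M_n^2}\big)!\,,\qquad N_n=M_n-1,\qquad R_n=4^{M_n}.\]
Then $M_n$ divides $M_{n+1}$, and $R_n<N_{n+1}-1$. Let $n_0\geq1$ be a constant, fixed below. A door of size $N_n$ with $n\geq n_0$ has \emph{level} $n$. All other doors are \emph{idle}. The \emph{territory} of a door $y$ of level $n$ is the longest interval $(y,y+D_y]$, with $D_y\leq R_n$, that contains no door of level $n$.

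\begin{fact}\label{fact:territory}
The territory of a door of level $n$ contains no door of level $n$ or higher. Territories of the same level are disjoint.
\end{fact}

Indeed, a door of higher level is preceded by more than $R_n$ non-doors.

\paragraph{Reversible programming.} Our variables are tracks of the tape, with $O(N)$ bits each, and $\triangleright$ marks the ends of the tape. We use the theorem of Lange, McKenzie and Tapp \cite{LMT}: if $G$ is computable in linear space, then $u\mapsto(u,G(u))$ is computed by a reversible Turing machine in linear space. Computing $G$, adding the result bitwise to a variable, and uncomputing \cite{Bennett} gives the update $r\leftarrow r\oplus G(\text{other variables})$. It takes $2^{O(N)}$ instructions, since there are only that many configurations. Increments are composed of such updates. Adding the door bits $e$ to a variable is also reversible.

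These operations, together with gates and moves, can be combined in the usual reversible ways \cite{YAG}: sequences, inverses, conditionals on a bit that the branches do not change, and loops in which a test recognises the first pass. The result is, for each $e$, an injective partial transition table, in which the motion of the tape depends only on the new state. We complete it arbitrarily to a permutation $\delta_e$.

\paragraph{The program.} The machine of a door $y$ of size $N$ repeats the following cycle, whose first instruction is neither a move nor a gate.
\begin{enumerate}
\item Decide whether $N=N_n$ for some $n\geq n_0$. If so, compute the frequency $\theta_y$ of the symbol $1$ among the $N-1$ initial tape symbols, and the circuit $C^y=C_n(\theta_y)$. Let $m\leq n$ be its number of qubits.
\item If $y$ has a level, make an \emph{excursion}: move right, run \textsc{Advance}, run \textsc{Rest}, run the inverse of \textsc{Advance}, and move left.
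\item Run the inverse of part 1.
\end{enumerate}
Part 1 takes linear space, since the computation of the sequence $(M_n)$ can be abandoned as soon as a number exceeds $N+1$. The procedure \textsc{Advance} sets $p=1$ and repeats the following loop, whose first pass is recognised by the test $p=1$.
\begin{itemize}
\item If $m$ divides $p$, apply $C^y$ to the cells $(y+p-m,y+p]$, by taking the frontier to the position of each gate and back to $y+p$.
\item Test whether $p=D_y$, that is, whether $p=R_n$ or $y+p+1$ is a door of size $N$. To do so, copy the relevant door bits while walking the frontier at most $N$ cells to the left and back, never to the left of $y+1$. Add the answer to a test bit, and erase the copy by a second walk.
\item If $p=D_y$, stop. Otherwise move right and increment $p$.
\end{itemize}

The first and the last move of the excursion use the same pair of move states. The machine thus begins the excursion by entering $q^\to$ and continuing from $q^\leftarrow$. It ends the excursion, with the same tape, by entering $q^\leftarrow$ and continuing from $q^\to$. Consequently, if the first move is \emph{refused}, so that the state remains $q^\to$, the machine simply skips the excursion.

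\paragraph{A long rest.} Outside \textsc{Rest}, a cycle has at most $c^N$ instructions, for some integer $c$. The procedure \textsc{Rest} increments a new variable modulo $(2c)^N$ until it is zero again. A whole cycle then has at most $c_1^N$ instructions, for some $c_1$. The constants $c$ and $c_1$ do not depend on $n_0$, because the test $n\geq n_0$ can be done by a walk along the unary expansion of $n$. We fix $n_0$ so that
\begin{equation}\label{eq:period}
2M_n(N_n+R_n)\,c_1^{N_n}\leq2^{M_n^2}\qquad\text{for all }n\geq n_0.
\end{equation}

\paragraph{Two orbits.} Each door has a \emph{free orbit}, in which all its moves succeed, and a \emph{blocked orbit}, in which all its moves are refused. Both are periodic and pass through the initial configuration at time $0$, so they are defined for all $s\in\Z$. They coincide for an idle door.

In the free orbit of $y$, let $x_y(s)$ be the length of the road, and let $U_y(s)$ be the product of the gates applied since the start of the current cycle. Define the \emph{progress} $p_y(s)$ as follows. It is $0$ when the road is empty. Until the end of \textsc{Rest}, it is the largest length reached so far in the excursion. Afterwards, it is the largest length in the remaining part of the excursion. A \emph{block} of $y$ is an interval $(y+(i-1)m,y+im]$ with $i\geq1$.

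\begin{lemma}\label{lem:life}
Let $y$ be a door of level $n$.
\begin{itemize}
\item[(i)] Both orbits have period at most $2^{M_n^2}$. If $M_{n+1}$ divides $s$, both are in the initial configuration at time $s$, and step $s$ contains no move and no gate.
\item[(ii)] The free orbit spends a fraction at most $2^{-N_n}$ of its period outside \textsc{Rest}. During \textsc{Rest}, $p_y=D_y$.
\item[(iii)] We have $p_y-N_n\leq x_y\leq p_y\leq D_y$. The unitary $U_y$ is supported in $(y,y+p_y]$, and it has a tensor factor $C^y$ on each block that ends before $y+p_y$.
\item[(iv)] If $|s|<M_n$, then $p_y(s)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The bound on the periods follows from Lemma~\ref{lem:turns} and \eqref{eq:period}. They therefore divide the factorial $M_{n+1}$, which gives (i). An instruction takes longest when the road is longest, as it is during \textsc{Rest}. The fraction in (ii) is thus at most $c^{N_n}/(2c)^{N_n}$. Claim (iii) is read off from \textsc{Advance}, which the inverse procedure retraces. For (iv), the only turn with $|s|<M_n$ is at $s=0$, and it executes the first instruction.
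\end{proof}

\subsection{Living together: priority to the slowest}

We now run all the machines at once. Say that a door is \emph{covered} at time $s$ if it lies in $(y,y+x_y(s)]$ for some uncovered door $y$. Only finitely many levels have non-empty roads at a given time, by Lemma~\ref{lem:life}(iv). By Fact~\ref{fact:territory}, this is therefore a definition by downward induction on the level, with idle doors last. The roads of uncovered doors are disjoint, and the cell that precedes each of them belongs to none of them.

\begin{lemma}\label{lem:global}
At every time $s\in\Z$, each uncovered door is at time $s$ of its free orbit, and each covered door is at time $s$ of its blocked orbit. The painted cells are those of the roads of uncovered doors. The qubits have undergone the transformation
\[V(s)=V_{n_0}(s)\,V_{n_0+1}(s)\cdots,\qquad\text{where}\quad V_n(s)=\bigotimes_{y\text{ uncovered, of level }n}U_y(s).\]
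\end{lemma}

\begin{proof}
The description is correct at time $0$. As $F$ is invertible, it is enough to check that $F$ takes the description at time $s$ to the description at time $s+1$.

In the described configuration, each head is alone on a path of linked nodes. This path consists of the home and the road for an uncovered door, and of the home only for a covered door. So each head behaves as in Lemma~\ref{lem:turns}, and only moves and gates need to be examined.

If $s=0$, or if $M_{n_0}$ does not divide $s$, there are none. Otherwise, let $n$ be the largest level such that $M_n$ divides $s$. Doors of level greater than $n$ have no turn at step $s$. By Lemma~\ref{lem:life}(i), doors of level less than $n$ are in their initial configuration and execute their first instruction. For these doors, as for idle ones, the two orbits coincide at times $s$ and $s+1$, with an empty road and with $U_y=1$. Hence only doors of level $n$ can move or apply a gate, and no door of level at least $n$ changes from covered to uncovered or back.

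Let $y$ be a door of level $n$ that attempts a move. If $y$ is covered, it is painted, so its head is not in its exit. The move is refused, as in the blocked orbit. Suppose that $y$ is uncovered and that its frontier is to pass between $z$ and $z+1$, in either direction. Then $z+1$ is in the territory of $y$. The road of another uncovered door could contain $z+1$ or $z+2$ only if that door were in $(y,z+1]$. By Fact~\ref{fact:territory}, such a door is idle or has a lower level, so its road is empty throughout the step. The conditions of operation~3 are therefore met, and the move succeeds, as in the free orbit.

This move may cover or uncover a door at $z+1$. Its home is linked to no road before or after the move, and its two orbits coincide at times $s$ and $s+1$. So the description of this door remains correct.

Finally, $V_j(s)=V_j(s+1)=1$ for $j<n$, and $V_j(s)=V_j(s+1)$ for $j>n$. The gates of step $s$ multiply $V(s)=V_n(s)V_{n+1}(s)\cdots$ on the left, and they turn $V_n(s)$ into $V_n(s+1)$.
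\end{proof}

\subsection{The landscape at a given step}

Fix a regular $\theta$ and write $C_n=C_n(\theta)$. Let $\nu_s$ be the state of the qubits at discrete time $s$, averaged over the initial registers. The description in Lemma~\ref{lem:global} commutes with all translations, so $\nu_s\in\St$. Let $y_n$ be the last door of level $n$ strictly to the left of $0$.

\begin{lemma}\label{lem:landscape}
There is a sequence $\varepsilon_n\to0$ such that, for every $\ell$, every large enough $n$ and every $|s|<M_{n+2}$, the following holds with
\[\beta_s=\varepsilon_n+\Prob\big(\text{the free orbit of $y_n$ is not in \textsc{Rest} at time }s\big).\]
\begin{itemize}
\item[(i)] There are $\lambda_s,\lambda'_s\geq0$ with $1-\beta_s\leq\lambda_s+\lambda'_s\leq1$ such that every observable $O$ of norm at most $1$ on the qubits of $[0,\ell]$ satisfies
\[\big|\nu_s(O)-\lambda_s\widehat C_n(O)-\lambda'_s\widehat C_{n+1}(O)\big|\leq\beta_s.\]
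Moreover, $\lambda'_s=0$ if $|s|<M_{n+1}$.
\item[(ii)] The probability that step $s$ applies a gate to a qubit of $[0,\ell]$ is at most $\beta_s$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $N=N_n$, $N'=N_{n+1}$ and $J=[-4N',4N']$. We discard four events.
\begin{enumerate}
\item Some door $y$ of level $n+1$ has $y\in J$ or $y+p_y(s)\in J$. By stationarity, both families of points have intensity $2^{-M_{n+1}}$, so the probability is at most $2(8N'+1)2^{-M_{n+1}}$.
\item There is a door of level $n$ in $[0,3N]$, or there is none in $[3N-R_n,0)$. Being such a door depends on $M_n$ consecutive cells, so the probability is at most
\[(3N+1)2^{-M_n}+\big(1-2^{-M_n}\big)^{\lfloor(R_n-3N)/M_n\rfloor}.\]
\item We have $C^{y_j}\neq C_j$ for $j=n$ or $j=n+1$. Given the positions of the doors, the tape symbols are independent with mean $\theta$. By \eqref{eq:robust} and Chebyshev's inequality, each case has probability at most $64^j/(N_j-1)$ for large $n$.
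\item The free orbit of $y_n$ is not in \textsc{Rest} at time $s$.
\end{enumerate}
Let $\varepsilon_n$ be the sum of the bounds for the first three events. It tends to $0$. Outside the four events, there are two cases. In both, the levels above $n+1$ play no role, by Lemma~\ref{lem:life}(iv).

In the first case, $y_{n+1}+p_{y_{n+1}}(s)>4N'$. We then put $j=n+1$. This case does not occur when $|s|<M_{n+1}$.

In the second case, no interval $(y,y+p_y(s)]$ of level $n+1$ meets $J$. We then put $j=n$. Since $J$ contains $y_n$ and its territory, $y_n$ is uncovered, and no higher level acts on this territory. Moreover, $y_n+p_{y_n}(s)=y_n+D_{y_n}\geq3N$.

In either case, $y=y_j$ is uncovered and $[0,N]\subset(y,y+p_y(s)-2N_j]$. By Lemma~\ref{lem:life}(iii), the blocks of $y$ that meet $[0,N]$ lie in its road, and $U_y(s)$ acts as $C_j$ on each of them. No other factor of $V(s)$ touches them. This is clear for levels at least $j$. An uncovered door of lower level is either to the right of the frontier of $y$, or to the left of $y$, and in the latter case its territory ends before $y$ by Fact~\ref{fact:territory}. So the state of the qubits of $[0,N]$ is a restriction of a translate of $(C_j\ket{0\dots0})^{\otimes\Z}$.

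Let $k\leq(n+1)^2$ be the product of the numbers of qubits of $C_n$ and $C_{n+1}$, and take $n$ so large that $\ell+k<N-1$. Since $\nu_s$ is translation-invariant, we may replace $O$ by the average of its translates by $0,\dots,k-1$. In the two cases, this average has expectation exactly $\widehat C_{n+1}(O)$ and $\widehat C_n(O)$ respectively. Taking for $\lambda'_s$ and $\lambda_s$ the probabilities of these cases gives (i).

A gate acts only on the last two cells of a road. In both cases, $[0,\ell]$ lies in a road and avoids its last two cells, which gives (ii).
\end{proof}

\subsection{Keeping time: from steps to a Hamiltonian}\label{sec:clock}

\paragraph{Two layers.} Let $a$ be the depth of $F$. Group the cells into \emph{wires} of $4a$ consecutive cells, wire $0$ starting at cell $0$, and let \emph{bond} $i$ join the wires $i$ and $i+1$. Then
\[F=\prod_{i\text{ odd}}u_i\ \prod_{i\text{ even}}u_i,\]
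where $u_i$ acts on the wires $i$ and $i+1$, and $u_{i+2}$ is a translate of $u_i$. Indeed, for even $i$, let $u_i$ collect the local unitaries of $F$ whose past light cone lies in these two wires. Each remaining unitary lies within $3a$ cells of an odd bond, and they form the other $u_i$.

\paragraph{The Hamiltonian.} Add a \emph{clock qubit} to each wire, with basis states ``empty'' and ``occupied'' and with raising and lowering operators $\sigma_i^\pm$. Define
\[H=\sum_i\Big(\sigma_i^+\sigma_{i+1}^-\otimes u_i+\sigma_i^-\sigma_{i+1}^+\otimes u_i^*\Big).\]
Site $j$ of our spin chain consists of the wires $2j$ and $2j+1$ with their clock qubits. It contains $B=8a$ cells, and its visible qubit is that of its first cell. The terms of $H$ act on one site or on two adjacent sites, so they define a translation-invariant nearest-neighbour interaction $h$. In the vector $\varphi_\theta$, every cell is in its initial state, the even wire is empty and the odd wire is occupied.

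In the next lemma, $\chi_s$ is the probability that step $s$ of $F$ applies a gate to a qubit of $[0,\ell]$.

\begin{lemma}\label{lem:clock}
For every $\ell$ there is an integer $w$ with the following property. For every $t\geq1$ and every long enough finite chain centred at $0$, there is a probability distribution $\mu$ on $\Z$ such that
\begin{equation}\label{eq:spread}
\mu\{|s|>2t\}\leq\frac1t,\qquad\sum_s|\mu(s+1)-\mu(s)|\leq\frac4{\sqrt t},
\end{equation}
and such that the expectation at time $t$ of every observable $O$ of norm at most $1$ on the qubits of the cells $[0,\ell]$ satisfies
\begin{equation}\label{eq:mixture}
\Big|\langle O\rangle_t-\sum_{|s|\leq2t}\mu(s)\nu_s(O)\Big|\leq\frac1t+2\sum_{|s|\leq2t}\mu(s)\sum_{|i|\leq w}\chi_{s+i}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Cuts.} Put $u_i=1$ on the two outer bonds of the finite chain, which carry no term of $H$. A \emph{cut} is an integer function $g$ on the bonds such that $|g(i)-g(i-1)|=1$ and $g(i)\equiv i+1\pmod2$. Let $g_0$ equal $-1$ on even bonds and $0$ on odd bonds, and put $g_s=g_0+2s$.

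Place a copy of $u_i$ at each height $r\equiv i+1\pmod 2$. Let $P(g)$ apply, in order of increasing height, all copies with $r_0<r\leq g(i)$. The unitary $W(g)=P(g)P(g_0)^{-1}$ does not depend on $r_0$ once $r_0$ is low enough, and $W(g_s)$ performs $s$ steps of $F$ on the finite chain. If $g'$ is obtained by raising a local minimum $g(i)$ by $2$, then
\begin{equation}\label{eq:flip}
W(g')=u_iW(g),
\end{equation}
because the copies in $P(g)$ of height at least $g(i)+2$ sit on bonds that share no wire with bond $i$.

Associate with $g$ the clock configuration in which wire $i$ is occupied when $g(i)>g(i-1)$. The configurations with the initial number of particles correspond bijectively to the cuts that agree with $g_0$ on the outer bonds, and $\sigma_i^+\sigma_{i+1}^-$ raises a local minimum at $i$. By \eqref{eq:flip}, the unitary $\sum_g\ket g\bra g\otimes W(g)$ conjugates $H$, on this sector, to the XX Hamiltonian $\sum_i(\sigma_i^+\sigma_{i+1}^-+\sigma_i^-\sigma_{i+1}^+)$, which acts on the clock alone. Therefore
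\[\langle O\rangle_t=\sum_g\Prob_t(g)\,\big\langle W(g)^*OW(g)\big\rangle_0,\]
where $\Prob_t$ is the law at time $t$ of the configuration of the XX chain started from $g_0$. Let $\mu$ be the law under $\Prob_t$ of $S=(g(0)-g_0(0))/2$. This is the increase in the number of particles on the wires $i\leq0$.

\emph{Flattening a cut.} Fix the initial registers. They are in a basis state after every $W(g)$. Any two cuts are joined, through their pointwise minimum, by single flips at the bonds where they differ. To go down to the minimum, one repeatedly lowers a highest bond among those that are still too high. It follows that the registers of the wires $i,i+1$ depend only on $g(i-1),g(i),g(i+1)$. Each copy of $u_i$ thus always applies the same gates to the qubits, namely those that it applies in the ordinary evolution by $F$.

Suppose that $S=s$, and pass from $g_s$ to $g$ by such flips. Since $|g(i)-g_s(i)|\leq2|i|$, the copies that are used and that meet the cells $[0,\ell]$ belong to the steps $s-w,\dots,s+w$, where $w$ depends only on $\ell$. If none of these steps applies a gate to a qubit of $[0,\ell]$, then $O$ has the same expectation at $g$ as at $g_s$. For $|s|\leq2t$ and a long enough chain, the boundary influences neither these steps near $0$ nor the expectation at $g_s$. Averaging over the initial registers gives \eqref{eq:mixture}, once \eqref{eq:spread} is known.

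\emph{The spread of the clock.} By the Jordan--Wigner transformation, the XX chain is a system of free fermions whose one-particle Hamiltonian is the adjacency matrix $A$ of the chain of wires. Let $Z=\mathrm{diag}((-1)^i)$, which anticommutes with $A$. At time $t$ the clock is in a Slater determinant, with one-particle projection
\[\Pi_t=e^{-itA}\,\frac{1-Z}2\,e^{itA}=\frac{1-e^{-2itA}Z}2 .\]
The number of particles in a set is a sum of independent Bernoulli variables, whose parameters are the eigenvalues of the compression of $\Pi_t$ to this set \cite{HKPV}. So $S$ is such a sum minus a constant, with variance $v=\sum_{i\leq0<j}|\Pi_t(i,j)|^2$.

The linear growth of $v$ is known (see \cite{Gamayun}), and we include a short derivation. As the chain grows, $v$ tends to $\E|X|/8$, where $\Prob(X=k)$ is the squared modulus of the $k$-th Fourier coefficient of $\xi\mapsto e^{-4it\cos\xi}$. Parseval's identity gives $\E X^2=8t^2$ and $\E X^4=8t^2+96t^4$. By H\"older's inequality, for $t\geq1$,
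\[2t<\frac{(\E X^2)^{3/2}}{(\E X^4)^{1/2}}\leq\E|X|\leq\sqrt8\,t .\]
Hence $t/4\leq v\leq t$ on long chains. The current through a bond has norm $1$, so $|\E S|\leq t$. Chebyshev's inequality now gives the first bound in \eqref{eq:spread}.

For $|\xi|\leq\pi$, the Bernoulli representation gives $|\E e^{i\xi S}|\leq e^{-2v\sin^2(\xi/2)}\leq e^{-2v\xi^2/\pi^2}$. By Fourier inversion, $\max\mu\leq v^{-1/2}$. A sum of independent Bernoulli variables is unimodal, so $\sum_s|\mu(s+1)-\mu(s)|=2\max\mu\leq4/\sqrt t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:path}}

Put $T_n=8^{M_n^2}$ and $T'_n=M_{n+1}/3$. Then $T_n<T'_n<T_{n+1}$ and $T'_n/T_n\to\infty$. Fix $\ell$, let $n$ be large, and take $t\in[T_n,T_{n+1}]$. Let $w$ and $\mu$ be given by Lemma~\ref{lem:clock} for a long finite chain. Since $2t+w<M_{n+2}$, Lemma~\ref{lem:landscape} applies to all steps that appear in \eqref{eq:mixture}.

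Let $\psi:\Z\to[0,1]$ have period $P$ and mean $\bar\psi$. By \eqref{eq:spread}, translating $\psi$ by one unit changes $\sum_s\mu(s)\psi(s)$ by at most $4/\sqrt t$. Averaging over $P$ translates gives
\[\sum_s\mu(s)\psi(s)\leq\bar\psi+4P/\sqrt t.\]
For fixed initial registers, apply this to the indicator that the free orbit of $y_n$ is not in \textsc{Rest} at time $s+i$. Lemma~\ref{lem:life}(i) and (ii) then give, for every $i$,
\[\sum_s\mu(s)\beta_{s+i}\leq\varepsilon_n+2^{-N_n}+4\cdot2^{M_n^2}/\sqrt{T_n}\xrightarrow[n\to\infty]{}0.\]

Let $\Lambda$ and $\Lambda'$ be the sums of $\mu(s)\lambda_s$ and of $\mu(s)\lambda'_s$ over $|s|\leq2t$. By Lemmas~\ref{lem:landscape} and~\ref{lem:clock},
\[\langle O\rangle_t=\Lambda\,\widehat C_n(O)+\Lambda'\,\widehat C_{n+1}(O)+o(1),\qquad\Lambda+\Lambda'=1-o(1).\]
The errors are uniform in $t\in[T_n,T_{n+1}]$, in the length of the chain, and in the observables $O$ of norm at most $1$ on the qubits of $[0,\ell]$. If $t\leq T'_n$, then $2t<M_{n+1}$, so $\Lambda'=0$.

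The marginal on the visible qubits of $[0,\ell]$ is therefore within $o(1)$ of the marginal of a state of $[\omega_n,\omega_{n+1}]$, and within $o(1)$ of that of $\omega_n$ if $t\leq T'_n$. These bounds pass to the infinite chain. As $\ell$ is arbitrary, the theorem follows.\qed

\section{Statement of the results}\label{sec:results}

Let $h$ and $\varphi_\theta$ be given by Theorem~\ref{thm:path}. Together with Proposition~\ref{prop:obstruction}, the first two corollaries prove Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:sets}
For every non-empty compact connected set $\K\subset\St$, there is $\theta$ such that $\V(h,\varphi_\theta)=\bar\V(h,\varphi_\theta)=\K$.
\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:dense} and~\ref{lem:code}(ii), there is a regular $\theta$ such that $(\omega_n)$ has limit set $\K$ and $d(\omega_n,\omega_{n+1})\to0$. Theorem~\ref{thm:path} then gives $d(\rho_t,\omega_n)\to0$, uniformly for $t\in[T_{n-1},T_{n+1}]$. Since $T_{n-1}/T_n\to0$, we also have $d(\bar\rho_T,\omega_n)\to0$, uniformly for $T\in[T_n,T_{n+1}]$.
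\end{proof}

\begin{corollary}\label{cor:ae}
For almost every $\theta$, and for some rational $\theta$, we have $\V(h,\varphi_\theta)=\bar\V(h,\varphi_\theta)=\St$. In particular,
\[\liminf_{T\to\infty}\bar\rho_T(\sigma^z_0)=-1\qquad\text{and}\qquad\limsup_{T\to\infty}\bar\rho_T(\sigma^z_0)=1.\]
\end{corollary}

\begin{proof}
For regular $\theta$, both $\rho_{T'_n}$ and $\bar\rho_{T'_n}$ are within $o(1)$ of $\omega_n$, because $T'_n/T_n\to\infty$. If every circuit occurs infinitely often in $(C_n(\theta))$, both limit sets contain every $\omega_C$, so they equal $\St$ by Lemma~\ref{lem:dense}. Lemma~\ref{lem:code} shows that this happens for almost every $\theta$ and for a rational one.
\end{proof}

Independent copies of this chain along parallel lines give a nearest-neighbour quench without a steady state on $\Z^d$, for every $d$. The failure is also visible in finite systems, where it rules out a general size-independent equilibration time.

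\begin{corollary}
Take $\theta$ as in Corollary~\ref{cor:ae}. On a ring of $L$ sites, let $\tau_L$ be the infimum of the times $\tau$ such that, for all $T\geq\tau$, the average of $\langle\sigma^z_0\rangle_t$ over $[0,T]$ is within $1/2$ of its infinite-time average. Then $\tau_L\to\infty$.
\end{corollary}

\begin{proof}
Given $\tau$, choose two later times at which the average in the infinite chain is respectively above $3/4$ and below $-3/4$. The same inequalities hold on all large rings, and these two averages cannot be within $1/2$ of the same number.
\end{proof}

For initial states with a finite description, the second obstruction of Proposition~\ref{prop:obstruction} is sharp as well.

\begin{corollary}
The states that are limits of $\rho_t$ for some rational $\theta$ are exactly the limit-computable states of $\St$. No algorithm decides, given a rational $\theta$, whether $\rho_t(\sigma_0^z)$ tends to $1$ or to $-1$, even under the promise that one of the two holds.
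\end{corollary}

\begin{proof}
Necessity is Proposition~\ref{prop:obstruction}. Conversely, let $\omega$ be limit-computable, with approximate marginals $\omega^{(\ell,i)}$. Among the first $i$ circuits, compute one that minimises
\[\sum_{\ell\leq i}2^{-\ell}\min\big(2,\|(\omega_C)_{[1,\ell]}-\omega^{(\ell,i)}\|_1\big)\]
up to an error $2^{-i}$. This quantity tends to $d(\omega_C,\omega)$ uniformly in $C$, so the chosen states converge to $\omega$ by Lemma~\ref{lem:dense}. Lemma~\ref{lem:code}(ii) and Theorem~\ref{thm:path} give a rational $\theta$ such that $\rho_t\to\omega$.

Given a Turing machine, consider the sequence whose $i$-th circuit is the bit flip if the machine halts within $i$ steps, and the empty circuit on one qubit otherwise. For the corresponding rational $\theta$, the magnetisation tends to $-1$ if the machine halts, and to $1$ otherwise.
\end{proof}

The steady states of \cite{JPT,JPS} are studied mainly for initial states at positive temperature, and the interactions allowed there need not have finite range. In that setting, non-uniqueness has a much shorter proof, because a home can act on its territory directly.

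\begin{proposition}\label{prop:thermal}
Consider a chain with three qubits $\sigma,\tau,\zeta$ per site, in the Gibbs state of $-\sum_j(\sigma_j^z+\tau_j^z)$ at an inverse temperature $0<\beta<\infty$. For every function $\epsilon:\mathbb N\to(0,\infty)$, there is a translation-invariant interaction $\Phi$, supported on intervals and satisfying $\|\Phi(I)\|\leq\epsilon(|I|)$, under which the time average of $\langle\sigma^z_0\rangle_t$ does not converge.
\end{proposition}

\begin{proof}
Put $b=\tanh\beta$ and $\eta_n=2^{-n-4}$ for $n\geq1$. Call a site a door if $\zeta^z=1$, and define homes, levels and territories as before, with new increasing sequences $N_n$ and $R_n$ chosen below.

For a door $y$ of level $n$, let $K_y$ be the sum of the $\tau^x$ over its home. Let $Y_y$ equal $1$ if the average of the $\tau^z$ over this home is at least $b-b_n$, and $-1$ otherwise. Let $f_n(t)$ be the expected product of the outcomes when $Y_y$ is measured at times $0$ and $t$, under the evolution generated by $K_y$. This function is continuous and periodic, and $f_n(0)=1$. The first measurement leaves the Gibbs state unchanged, and at time $t$ the $\tau^z$ are independent with mean $b\cos2t$. By the law of large numbers, we can take $b_n>0$ small, and then $N_n$ large, so that the mean of $1+f_n$ is at most $\eta_n$. We also take $N_n$ and $R_n$ so large that $0$ lies in a territory of level $n$ with probability at least $1-\eta_n$.

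Let $G_y$ be the involution that applies $\sigma^x$ to the whole territory of $y$ if $Y_y=-1$, and does nothing otherwise. The terms of $\Phi$ are the operators $a_nG_yK_yG_y$, controlled by the door bits of $[y-N_n,y+R_n]$, where the $a_n>0$ are as small as we wish. All these terms commute. If $0$ is in the territory of $y$, then $G_y\sigma_0^zG_y=\sigma_0^zY_y$. Evolving $\sigma^z_0$ under the term of $y$, and taking the expectation over the qubits $\tau$ of its home, therefore gives $f_n(a_nt)\sigma^z_0$. Hence
\[\langle\sigma^z_0\rangle_t=b\ \E\prod_nf_n(a_nt),\]
where the product runs over the levels that have a territory containing $0$.

Given $a_1,\dots,a_n$, choose $t_n\geq t_{n-1}+1$ so large that the average of $1+f_j(a_jt)$ over $[0,t_n]$ is at most $2\eta_j$ for all $j\leq n$. Then choose $a_{n+1}$ so small that $1-f_{n+1}(a_{n+1}t)\leq\eta_{n+1}$ on $[0,t_n]$. Compare the factor of level $j$ with $-1$ for $j\leq n$, and with $1$ for $j>n$. The average of $\langle\sigma^z_0\rangle_t$ over $[0,t_n]$ is then within $b\sum_j4\eta_j=b/4$ of $(-1)^nb$.
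\end{proof}

\section{Open questions}

We do not know whether time averages can diverge when the interaction has finite range and, at the same time, the initial state has positive temperature. A faithful state contains spurious heads and a disordered clock, and both destroy the exact timing on which Lemma~\ref{lem:global} rests. For the same reason, the proof does not cover general perturbations of $h$ or $\varphi_\theta$.

Our characterisation concerns one qubit per site. The limit points of the time averages of the whole chain are stationary and have the initial energy density, and it remains to be understood which sets of such states can occur. In dimension two and higher, we obtain non-convergence but not a characterisation, since the reduction of the clock to free fermions is one-dimensional. Finally, our Hamiltonian has many local conserved quantities, such as the door bits. It is natural to ask whether time averages must converge when the energy is the only one.

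\end{document}
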